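\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\renewcommand{\theenumi}{{\rm(\roman{enumi})}}
\renewcommand{\labelenumi}{\theenumi}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem*{notation}{Notation}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\W}{\mathcal{W}_1}
\newcommand{\LA}{\mathcal{L}^{A}}
\newcommand{\LB}{\mathcal{L}^{B}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}

\begin{document}
\title{Diffusive games and the master equation: short proofs of the
$L^{\infty}$ estimate and of the extreme value limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
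\maketitle

\begin{abstract}
We consider $N$ players who control the drifts of diffusions that interact through their empirical measure. Bayraktar and Kolliopoulos proved that, in Nash equilibrium, the drifts are uniformly close to those given by the master equation, and the largest states have the same limit law as the largest of $N$ independent Mean-Field players. We give short proofs of both theorems under weaker assumptions. The first follows from an energy inequality and a dimension-free gradient bound, without differentiating any equation. The second follows from the same energy inequality and a coupling, because the coupling error is always negligible on the scale of the extremes.
\end{abstract}

\section{Introduction}
In this paper we reprove the two main theorems of Bayraktar and Kolliopoulos \cite{BK} on large Stochastic Differential Games: an $L^\infty$ estimate for the equilibrium drifts, and a limit theorem for the upper order statistics of the equilibrium states. The game is as follows. A filtered probability space carries independent $\mathcal F_t$-Brownian motions $W^1,W^2,\ldots$ and i.i.d.\ $\mathcal F_0$-measurable variables $X_0^1,X_0^2,\ldots$ with law $\mu_0$. We write $\mathcal P(\R)$ for the probability measures with finite first moment, $\W$ for the $1$-Wasserstein distance, and $m_{\x}=\frac1N\sum_j\delta_{x_j}$ for $\x\in\R^N$. Player $i$ chooses a feedback control $v^i$ with values in $V\subset\R$, and her state and cost are
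\[
dX^i_t=b(X^i_t,m_{X_t},v^i_t)\,dt+\sigma\,dW^i_t,\qquad
\E\Big[\int_0^Tf(X^i_t,m_{X_t},v^i_t)\,dt+g(X^i_T,m_{X_T})\Big].
\]
Let $\hat b(x,m,y)$ and $\hat f(x,m,y)$ be the values of $b(x,m,\cdot)$ and $f(x,m,\cdot)$ at a minimizer of $v\mapsto b(x,m,v)y+f(x,m,v)$. The closed-loop Nash equilibrium is described by the system
\begin{equation}\label{nash}
U^{i,N}_t+\frac{\sigma^2}{2}\Delta U^{i,N}+\sum_{j=1}^NA_j\,U^{i,N}_{x_j}+\hat f\big(x_i,m_\x,U^{i,N}_{x_i}\big)=0,
\qquad U^{i,N}(T,\x)=g(x_i,m_\x),
\end{equation}
where $A_j(t,\x):=\hat b\big(x_j,m_\x,U^{j,N}_{x_j}(t,\x)\big)$. From now on $X=(X^1,\ldots,X^N)$ denotes the vector of Nash states, which solves
\begin{equation}\label{states}
dX^i_t=A_i(t,X_t)\,dt+\sigma\,dW^i_t,\qquad i=1,\ldots,N.
\end{equation}

The counterpart of \eqref{nash} for an infinite population is the master equation for $U(t,x,m)$. With $\beta(t,x,m):=\hat b(x,m,U_x(t,x,m))$, it reads
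\begin{equation}\label{master}
\begin{aligned}
0={}&U_t+\frac{\sigma^2}{2}U_{xx}+\beta U_x+\hat f(x,m,U_x)\\
&+\int_\R\Big\{\beta(t,z,m)U_m(t,x,m,z)+\frac{\sigma^2}{2}U_{mz}(t,x,m,z)\Big\}m(dz),
\end{aligned}
\end{equation}
with $U(T,\cdot)=g$, where $U_m$ is the intrinsic derivative \cite{CDLL}. It provides the approximate drift $B_j(t,\x):=\beta(t,x_j,m_\x)$ and the i.i.d.\ Mean-Field players
\begin{equation}\label{mkv}
Y^i_t=X^i_0+\int_0^t\beta(s,Y^i_s,\mu_s)\,ds+\sigma W^i_t,\qquad \mu_s=\mathrm{Law}(Y^i_s).
\end{equation}

Cardaliaguet, Delarue, Lasry and Lions \cite{CDLL} found that the functions $U(t,x_i,m_\x)$ solve \eqref{nash} up to a small error. On this basis, Delarue, Lacker and Ramanan \cite{DLR,DLR2} used the bound
\begin{equation}\label{L1}
\E\int_0^T\sum_{i=1}^N(A_i-B_i)^2(s,X_s)\,ds\le\frac CN
\end{equation}
in their work on the Central Limit Theorem and on large deviations. The first theorem of \cite{BK} bounds the sum in \eqref{L1} by $C/N$ almost surely and at all times. It is proved there by differentiating \eqref{nash} and \eqref{master} and comparing the resulting BSDEs, which involves third order derivatives. The second theorem of \cite{BK} transfers the limit law of the $k$ largest values from $Y_t$ to $X_t$. Its proof passes through two intermediate particle systems, by entropy estimates and a Taylor expansion in the measure, and then invokes the propagation of chaos for extremes of Kolliopoulos, Larsson and Zhang \cite{KLZ1,KLZ2}, which rests on a combinatorial analysis of iterated stochastic integrals.

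Our proofs start from an energy inequality for the difference $w^i=U^{i,N}-U(t,x_i,m_\x)$. This step is the argument of \cite{CDLL} and \cite[Section 4]{DLR}. We include it in full, arranged as one application of It\^o's formula.

For the $L^\infty$ estimate, we view $w$ as a small solution of a parabolic system with drift $B$ and a right-hand side that is at most quadratic in $Dw$. The Lipschitz constant of $B$ does not depend on $N$, so the diffusion with drift $B$ satisfies a dimension-free gradient bound of Bismut--Elworthy--Li type \cite{EL}. We derive it by the coupling by change of measure of \cite{ATW}. Applied on a suitably short time interval, it shows that $Dw$ is as small as $w$. Gradient bounds for quadratic equations are a classical subject (see \cite{LSU}, and \cite{Ma} for an approach through Bismut's formula); the point here is that no constant depends on the dimension.

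For the extremes, the closest earlier argument is due to D.~Lacker and is recorded in \cite[Remark 2.9]{KLZ1}. He observed that, for uncontrolled particles with Lipschitz drift, the synchronous coupling controls the largest distance between a particle and its independent copy. This transfers the limit of the maximum \emph{provided that} the coupling error is negligible compared with the normalizing constant, a condition noted there to hold in the Gaussian case. We apply his coupling directly to the Nash states, and we show that the condition is automatic. The error is $\mathcal O(N^{-1/2})$, whereas $\mu_t$ has no finite right endpoint, and this forces the normalizing constants to be much larger than $N^{-1/2}$. No intermediate particle system and no theorem of \cite{BK,KLZ1,KLZ2} is used.

\section{Assumptions and main results}
The first assumption makes $\hat b$ and $\hat f$ well defined.
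\begin{assumption}\label{A1}
For every $(x,m,y)$, the map $v\mapsto b(x,m,v)y+f(x,m,v)$ attains its minimum on $V$.
\end{assumption}

\begin{notation}
We write $|\cdot|$ for the Euclidean norm of a vector or of the entries of a matrix, and $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. The constants $C$ may change from line to line and never depend on $N$. The coordinates of $\x\in\R^N$ in decreasing order are $x^{(1)}\ge\cdots\ge x^{(N)}$. The dependence of $A$, $B$, $X$, $Y=(Y^1,\ldots,Y^N)$ and of the following objects on $N$ is suppressed:
\[
u^i(t,\x):=U(t,x_i,m_\x),\qquad w^i:=U^{i,N}-u^i,\qquad h:=|Dw|=\Big(\sum_{i=1}^N|\nabla w^i|^2\Big)^{1/2},\qquad \eta:=N^{-1/2}.
\]
The operators $\LA:=\partial_t+\frac{\sigma^2}2\Delta+A\cdot\nabla$ and $\LB:=\partial_t+\frac{\sigma^2}2\Delta+B\cdot\nabla$ act on $w=(w^1,\ldots,w^N)$ componentwise.
\end{notation}

Both theorems use the following conditions.
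\begin{assumption}\label{A2}
\leavevmode
\begin{enumerate}
\item $\sigma>0$, and $\mu_0$ has a finite fourth moment.
\item $\hat b$ is Lipschitz in $(x,m,y)$, and $\hat f$ is Lipschitz in $y$ uniformly in $(x,m)$.
\item For each $N$, the system \eqref{nash} has a classical solution, and $|U^{i,N}|\le K_N(1+|\x|^2)$ and $|\nabla U^{i,N}|\le K_N(1+|\x|)$ for some constant $K_N$.
\item The equation \eqref{master} has a solution with continuous derivatives $U_t$, $U_x$, $U_m$, $U_{xx}$, $U_{xm}=U_{mx}$, $U_{mz}$, $U_{mm}$. Among these, $U_x$, $U_m$, $U_{xx}$, $U_{xm}$, $U_{mm}$ are bounded.
\end{enumerate}
\end{assumption}
\noindent The last condition serves only to cover finitely many values of $N$ in the $L^\infty$ estimate.
\begin{assumption}\label{A3}
For each $N$ and $i$, the function $U^{i,N}_{x_i}$ is bounded.
\end{assumption}

\begin{remark}
Assumptions \ref{A1} and \ref{A2} follow from Assumptions 2.1 and 2.2 of \cite{BK}, and Assumption \ref{A3} is part of their Assumption 2.5(ii). Thus Theorems \ref{thmA} and \ref{thmB} below contain Theorems 2.7 and 2.9 of \cite{BK}, respectively. We use no third order derivative of $U$ or $U^{i,N}$, no second order derivative of $\hat b$ or $\hat f$, and no exponential moment of $\mu_0$.
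\end{remark}

By Assumption \ref{A2}, $\beta(t,0,\delta_0)$ is bounded and there is a constant $L$ such that
\begin{equation}\label{lip}
|\beta(t,x,m)-\beta(t,x',m')|\le L\big(|x-x'|+\W(m,m')\big).
\end{equation}
Hence \eqref{mkv} has a unique solution, and $\sup_t\E|Y^i_t|^4<\infty$. Since $\W(m_\x,m_\y)\le\frac1N\sum_j|x_j-y_j|$, we also have
\begin{equation}\label{lipB}
|B(t,\x)-B(t,\y)|\le2L|\x-\y|,\qquad |B(t,0)|\le C\sqrt N.
\end{equation}
For fixed $N$, the drift $A$ is locally Lipschitz with linear growth, so \eqref{states} is well posed from any initial time and state. Our first result is the $L^\infty$ estimate.

\begin{theorem}\label{thmA}
Under Assumptions \ref{A1} and \ref{A2}, there are constants $C$ and $N_0$ such that
\begin{equation}\label{Linf}
\sum_{i=1}^N\Big\{\hat b\big(x_i,m_\x,U^{i,N}_{x_i}(t,\x)\big)-\hat b\big(x_i,m_\x,U_x(t,x_i,m_\x)\big)\Big\}^2\le\frac CN
\end{equation}
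for all $N\ge N_0$, $t\in[0,T]$ and $\x\in\R^N$, and in particular at $\x=X_t$. If Assumption \ref{A3} holds too, we can take $N_0=1$.
\end{theorem}

\noindent The second result concerns the extremes. As usual, $G_\gamma(x)=\exp\{-(1+\gamma x)^{-1/\gamma}\}$ for $1+\gamma x>0$, and formulas at $\gamma=0$ are read as limits.

\begin{theorem}\label{thmB}
Let Assumptions \ref{A1} and \ref{A2} hold and fix $t\in[0,T]$. Suppose that for some $\gamma\in\R$, $a_N>0$ and $b_N\in\R$,
\begin{equation}\label{doa}
\PP\Big(\max_{i\le N}\frac{Y^i_t-b_N}{a_N}\le x\Big)\longrightarrow G_\gamma(x),\qquad x\in\R.
\end{equation}
Then, for every fixed $k$, we have the weak convergence
\begin{equation}\label{evt}
\bigg(\frac{X_t^{(j)}-b_N}{a_N}\bigg)_{j=1}^k\longrightarrow\bigg(\frac{(E_1+\cdots+E_j)^{-\gamma}-1}{\gamma}\bigg)_{j=1}^k
\end{equation}
as $N\to\infty$, where $E_1,\ldots,E_k$ are independent standard exponential variables.
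\end{theorem}

\begin{remark}\label{facts}
From Extreme Value Theory we need only the following textbook facts.
\begin{enumerate}
\item If i.i.d.\ variables $Y^i_t$ satisfy \eqref{doa}, then \eqref{evt} holds with $Y_t$ in place of $X_t$ \cite[Theorem 2.1.1]{HF}.
\item If they satisfy \eqref{doa} with $\gamma<0$, they are essentially bounded above \cite[Theorem 1.2.1]{HF}.
\item (Convergence of types \cite[Proposition 0.2]{Re}.) Let $F_N$ and $G$ be distribution functions, with $G$ nondegenerate. If $F_N(a_Nx+b_N)\to G(x)$ and $F_N(a_N'x+b_N')\to G(\alpha x+c)$ weakly, where $a_N,a_N',\alpha>0$, then $a_N'/a_N\to\alpha$.
\end{enumerate}
\end{remark}

We now state four lemmata, all under Assumptions \ref{A1} and \ref{A2}. The first is the energy inequality, which is common to both theorems.

\begin{lemma}\label{energy}
On $[0,T]\times\R^N$ we have
\begin{equation}\label{basic}
|A-B|+|\LA w|\le C(h+\eta)
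\end{equation}
and $|w|\le C\eta$. Moreover, \eqref{L1} holds.
\end{lemma}

\noindent The gradient bound is needed only for Theorem \ref{thmA}.

\begin{lemma}\label{grad}
Let $0\le t<t'\le T$, and let $Z$ solve $dZ_s=B(s,Z_s)\,ds+\sigma\,dW_s$ with $Z_t=\x$, where $W=(W^1,\ldots,W^N)$. Then, for every $i$,
\begin{equation}\label{bel}
|\nabla w^i(t,\x)|\le C\,\frac{\|w^i(t',Z_{t'})\|_2}{\sqrt{t'-t}}+C\int_t^{t'}\frac{\|\LB w^i(s,Z_s)\|_2}{\sqrt{s-t}}\,ds.
\end{equation}
\end{lemma}

\noindent The last two lemmata are needed only for Theorem \ref{thmB}. They compare the coupling error with the scale of the extremes.

\begin{lemma}\label{couple}
We have $\E\big[\sup_{t\le T}\max_{i\le N}|X^i_t-Y^i_t|\big]\le C/\sqrt N$.
\end{lemma}

\begin{lemma}\label{scale}
If \eqref{doa} holds at a time $t>0$, then $\sqrt N\,a_N\to\infty$.
\end{lemma}

\section{Proofs}
We start with the energy inequality. A reader interested only in the extremes can go from there directly to the proof of Lemma \ref{couple}.

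\begin{proof}[Proof of Lemma \ref{energy}]
Evaluate the derivatives of $U$ at $(t,x_i,m_\x)$ and display only their remaining arguments. The chain rule for empirical measures \cite[Proposition 2.1]{DLR} gives
\begin{equation}\label{chain}
\begin{aligned}
u^i_{x_j}&=\mathbf 1_{\{i=j\}}U_x+\tfrac1NU_m(x_j),\\
u^i_{x_jx_j}&=\mathbf 1_{\{i=j\}}\big(U_{xx}+\tfrac2NU_{xm}(x_i)\big)+\tfrac1NU_{mz}(x_j)+\tfrac1{N^2}U_{mm}(x_j,x_j).
\end{aligned}
\end{equation}
Put $p_i=U_x(t,x_i,m_\x)$ and $q_i=U^{i,N}_{x_i}(t,\x)$. By \eqref{chain}, the master equation at $(t,x_i,m_\x)$ becomes
\[
\LB u^i+\hat f(x_i,m_\x,p_i)=r_i,\qquad r_i:=\frac{\sigma^2}{N}U_{xm}(x_i)+\frac{\sigma^2}{2N^2}\sum_{j=1}^NU_{mm}(x_j,x_j),
\]
and $|r_i|\le C/N$. Subtracting this from \eqref{nash}, we get
\begin{equation}\label{diff}
\LA w^i=\hat f(x_i,m_\x,p_i)-\hat f(x_i,m_\x,q_i)-r_i-(A-B)\cdot\nabla u^i,\qquad w^i(T,\cdot)=0.
\end{equation}
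The first line of \eqref{chain} also gives
\begin{equation}\label{comp}
|q_i-p_i|\le|\nabla w^i|+\frac CN,\qquad |(A-B)\cdot\nabla u^i|\le C\big(|A_i-B_i|+\eta|A-B|\big).
\end{equation}
Since $|A_i-B_i|\le C|q_i-p_i|$ and $\hat f$ is Lipschitz in $y$, squaring and summing over $i$ proves \eqref{basic}.

By \eqref{basic} and Young's inequality, there is a $\lambda>0$, independent of $N$, such that
\[
\LA|w|^2=\sigma^2h^2+2w\cdot\LA w\ge\frac{\sigma^2}2h^2-\lambda\big(|w|^2+\eta^2\big).
\]
So $\Phi:=e^{\lambda t}(|w|^2+\eta^2)$ satisfies $\LA\Phi\ge\frac{\sigma^2}2h^2$ and $\Phi(T,\cdot)=e^{\lambda T}\eta^2$. Let $\xi$ solve the SDE in \eqref{states} on $[t,T]$ with $\E|\xi_t|^4<\infty$. It\^o's formula yields
\begin{equation}\label{ito}
\E\,\Phi(t,\xi_t)+\frac{\sigma^2}2\,\E\int_t^Th^2(s,\xi_s)\,ds\le e^{\lambda T}\eta^2.
\end{equation}
Here we stop $\xi$ on leaving a ball and let the radius grow, which is allowed because $\Phi$ has at most quartic growth and $\E\sup_s|\xi_s|^4<\infty$. The choice $\xi_t=\x$ gives $|w(t,\x)|\le C\eta$. The choice $t=0$, $\xi=X$, combined with \eqref{basic}, gives \eqref{L1}.
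\end{proof}

\noindent We turn to the gradient bound and the $L^\infty$ estimate.

\begin{proof}[Proof of Lemma \ref{grad}]
Write $P_s\phi(\y)$ for the expectation of $\phi$ at time $s$ along the diffusion with drift $B$ started from $\y$ at time $t$. Let $r:=|\y-\x|\le\sqrt{s-t}$. The process
\[
\tilde Z_\ell:=Z_\ell+\frac{s-\ell}{s-t}(\y-\x),\qquad \ell\in[t,s],
\]
starts from $\y$, ends at $Z_s$, and solves $d\tilde Z_\ell=B(\ell,\tilde Z_\ell)\,d\ell+\sigma(dW_\ell+\theta_\ell\,d\ell)$, where
\[
\sigma\theta_\ell=B(\ell,Z_\ell)-B(\ell,\tilde Z_\ell)-\frac{\y-\x}{s-t}.
\]
By \eqref{lipB}, $\int_t^s|\theta_\ell|^2d\ell\le Cr^2/(s-t)\le C$. Girsanov's theorem gives $P_s\phi(\y)=\E[R\,\phi(Z_s)]$ with $R=\exp(-\int_t^s\theta\cdot dW-\frac12\int_t^s|\theta|^2d\ell)$, and
\[
\E(R-1)^2\le e^{Cr^2/(s-t)}-1\le\frac{Cr^2}{s-t}.
\]
The Cauchy--Schwarz inequality therefore gives, for measurable $\phi$ of polynomial growth,
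\begin{equation}\label{smooth}
|P_s\phi(\y)-P_s\phi(\x)|\le\frac{Cr}{\sqrt{s-t}}\,\|\phi(Z_s)\|_2\qquad\text{if } s\ge t+r^2.
\end{equation}
For fixed $N$, the functions $w^i$ and $\nabla w^i$ have polynomial growth, and so does $\LB w^i$ by \eqref{basic}. Thus It\^o's formula gives
\[
w^i(t,\y)=P_{t'}[w^i(t',\cdot)](\y)-\int_t^{t'}P_s[\LB w^i(s,\cdot)](\y)\,ds.
\]
Subtract the same identity at $\x$ and apply \eqref{smooth}. The times $s\in[t,t+r^2]$, which \eqref{smooth} does not cover, contribute $\mathcal O(r^2)$ for fixed $N$ and $\x$. Dividing by $r$ and letting $\y\to\x$ proves \eqref{bel}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
The left-hand side of \eqref{Linf} is $|A-B|^2$, so by \eqref{basic} it is enough to show $h\le C\eta$ for large $N$. From \eqref{basic} and $\LB w=\LA w-(Dw)(A-B)$ we have
\begin{equation}\label{quad}
|\LB w|\le C(1+h)(h+\eta).
\end{equation}

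Since $h$ is only known to have linear growth, we fix $0<\varepsilon\le\eta$ and use the weight $\rho(\x)=1+\varepsilon|\x|$. Then $M:=\sup h/\rho$ is finite, and we may assume that $M>0$. Choose $(t,\x)$ such that
\[
h(t,\x)\ge H/2,\qquad\text{where } H:=M\rho(\x).
\]
Note that $t<T$, because $h(T,\cdot)=0$. Let $Z$ be as in Lemma \ref{grad}. By \eqref{lipB} and Gr\"onwall's inequality, $\|Z_s\|_4\le C(|\x|+\sqrt N)$. As $\varepsilon\sqrt N\le1$, it follows that
\[
\|h(s,Z_s)\|_4\le M\|\rho(Z_s)\|_4\le CH,
\]
and then \eqref{quad} gives $\|\LB w(s,Z_s)\|_2\le C(1+H)(H+\eta)$.

Now take any $\tau>0$ and apply \eqref{bel} with $t'=\min(t+\tau,T)$. If $t'=T$, the first term on its right-hand side vanishes; otherwise we use $|w|\le C\eta$. Taking the Euclidean norm in $i$ and using Minkowski's inequality, we obtain
\[
H\le C_0\Big(\frac{\eta}{\sqrt\tau}+\sqrt\tau\,(1+H)(H+\eta)\Big),
\]
with $C_0$ independent of $N$, $\varepsilon$ and $\tau$. The choice $\sqrt\tau=1/(2C_0(1+H))$ turns this into
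\[
H\le4C_0^2\,\eta\,(1+H)+\eta.
\]
For $N\ge N_0:=64C_0^4$ we have $4C_0^2\eta\le\frac12$, and so $H\le(8C_0^2+2)\eta$. Since $M\le H$, we get $h\le(8C_0^2+2)\eta\rho$ everywhere, and $\varepsilon\to0$ gives $h\le C\eta$.

Finally, under Assumption \ref{A3} and the boundedness of $U_x$, the left-hand side of \eqref{Linf} is bounded for each of the finitely many $N<N_0$. These are covered by enlarging $C$.
\end{proof}

\noindent It remains to treat the extremes.

\begin{proof}[Proof of Lemma \ref{couple}]
Let $d_t=\max_i|X^i_t-Y^i_t|$, so that $\W(m_{X_s},\mu_s)\le d_s+\W(m_{Y_s},\mu_s)$. The noises and the initial values cancel when we subtract \eqref{mkv} from \eqref{states}, so \eqref{lip} gives
\[
d_t\le\int_0^t\Big\{2L\,d_s+|A-B|(s,X_s)+L\,\W(m_{Y_s},\mu_s)\Big\}ds.
\]
By Gr\"onwall's inequality,
\[
\E\sup_{t\le T}d_t\le e^{2LT}\,\E\int_0^T\Big\{|A-B|(s,X_s)+L\,\W(m_{Y_s},\mu_s)\Big\}ds.
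\]
The first term contributes at most $C/\sqrt N$, by \eqref{L1} and the Cauchy--Schwarz inequality. For the second, let $F_s$ and $F^N_s$ be the distribution functions of $\mu_s$ and $m_{Y_s}$. On the real line, $\W$ is the $L^1$ distance between distribution functions, and $NF_s^N(z)$ is binomial. This gives the standard bound (see \cite{BL})
\[
\E\,\W(m_{Y_s},\mu_s)=\int_\R\E|F^N_s(z)-F_s(z)|\,dz\le\frac1{\sqrt N}\int_\R\sqrt{F_s(z)(1-F_s(z))}\,dz\le\frac C{\sqrt N},
\]
where we used $F_s(z)(1-F_s(z))\le\PP(|Y^1_s|\ge|z|)\le C\min(1,z^{-4})$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{scale}]
We first show that $\gamma\ge0$. With the flow $(\mu_s)$ held fixed, the process $Y^1_s+s$ solves the SDE \eqref{mkv} with an additional drift, which is bounded by $1+LT$ in view of \eqref{lip}. By Girsanov's theorem, the laws of $Y^1_t+t$ and $Y^1_t$ are equivalent. These variables therefore have the same essential supremum, which must be $+\infty$ because $t>0$. By Remark \ref{facts}(ii), $\gamma\ge0$.

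Next, let $F$ be the distribution function of $\mu_t$ and put $n=\lfloor N/2\rfloor$. By \eqref{doa}, there is a constant $c$ such that
\[
F(a_Nx+b_N)^N\to G_\gamma(x),\qquad F(a_nx+b_n)^N\to G_\gamma(x)^2=G_\gamma(2^{-\gamma}x+c).
\]
Remark \ref{facts}(iii) gives $a_N/a_n\to2^\gamma\ge1$. Hence $c_N:=\sqrt N\,a_N$ satisfies $c_N\ge\frac43c_{\lfloor N/2\rfloor}$ for all large $N$. Iterating this inequality shows that $c_N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
By Remark \ref{facts}(i), \eqref{evt} holds with $Y_t$ in place of $X_t$. This settles the case $t=0$, where $X_0=Y_0$. Let $t>0$. Moving each coordinate of a vector by at most $d$ moves each of its order statistics by at most $d$. Lemmata \ref{couple} and \ref{scale} thus give
\begin{equation}\label{final}
\E\max_{j\le N}\bigg|\frac{X^{(j)}_t-b_N}{a_N}-\frac{Y^{(j)}_t-b_N}{a_N}\bigg|\le\frac{C}{\sqrt N\,a_N}\longrightarrow0,
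\end{equation}
and \eqref{evt} follows from Slutsky's lemma.
\end{proof}

\section{Discussion of two extensions}
We end with two consequences of the proofs. The first concerns intermediate order statistics, which are left for future work in \cite{BK}. Assume \eqref{doa} at a time $t>0$, and let $k_N\to\infty$ with $n:=\lfloor N/k_N\rfloor\to\infty$. The usual scale for the $k_N$-th largest observation is $\tilde a_N=a_n/\sqrt{k_N}$ (see \cite[Section 2.2]{HF}). By Lemma \ref{scale},
\[
\sqrt N\,\tilde a_N\ge\sqrt n\,a_n\to\infty,
\]
so \eqref{final} remains true with $\tilde a_N$ in place of $a_N$. Consequently, whenever $(Y^{(k_N)}_t-\tilde b_N)/\tilde a_N$ is asymptotically standard normal for some centering $\tilde b_N$, so is $(X^{(k_N)}_t-\tilde b_N)/\tilde a_N$.

The second is the estimate for a single player stated in \cite[Remark 2.8]{BK}. Let $N\ge N_0$, with $N_0$ as in the proof of Theorem \ref{thmA}. Then $h$ and $|A-B|$ are at most $C\eta$, so \eqref{diff} and \eqref{comp} give $|\LB w^i|\le C(|\nabla w^i|+1/N)$. Set $K=\sup_{t,\x}e^{\kappa(t-T)}|\nabla w^i(t,\x)|$, which is finite. Applying \eqref{bel} with $t'=T$, we find
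\[
K\le\frac CN+CK\int_0^\infty\frac{e^{-\kappa s}}{\sqrt s}\,ds.
\]
For a large $\kappa$ independent of $N$, the last term is at most $K/2$, and so $|\nabla w^i|\le C/N$. By \eqref{chain}, this means that uniformly in $(t,\x)$ and $j\ne i$,
\[
\big|U^{i,N}_{x_i}(t,\x)-U_x(t,x_i,m_\x)\big|+\big|U^{i,N}_{x_j}(t,\x)\big|\le\frac CN.
\]

\end{document}
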